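\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Strong invariance principle for multiplicative approximations]
{A strong invariance principle\\ for multiplicative Diophantine approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(T)$ be the number of integers $1\le q\le T$ with
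$\|qx_1\|\cdots\|qx_d\|\le\psi(q)$, and let $V(T)$ be its mean over
$x\in[0,1)^d$. For every $d\ge2$ and every $\psi$ such that $q\psi(q)$ is
non-increasing and $V(T)\to\infty$, we approximate $N(T)-V(T)$ almost surely by
$\sigma B(V(T))$ with an error $O(V(T)^{1/2-\alpha})$. Here $B$ is a Brownian
motion and $\sigma^2=2\zeta(d)/\zeta(d+1)-1$. This gives the law of the iterated
logarithm in Gallagher's theorem, and so the exact order of the error in the
counting theorem of Wang and Yu for these $\psi$. The approximation is uniform in
$\psi$. It therefore also extends the central limit theorem of Bj\"orklund,
Fregoli and Gorodnik for Littlewood's inequality to all dimensions and to the
optimal range of parameters. The proof adapts the block and martingale method
used by Kifer for nonconventional sums.
\end{abstract}
\maketitle

\section{Introduction}

Littlewood's conjecture asserts that $\liminf q\|qx_1\|\|qx_2\|=0$ for all real
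$x_1,x_2$, where $\|\cdot\|$ is the distance to the nearest integer. The metric
theory of this problem studies the counting function
\begin{equation}\label{N}
N(T)=\#\{1\le q\le T:\ \|qx_1\|\cdots\|qx_d\|\le\psi(q)\}
\end{equation}
for a point $x$ chosen uniformly in $[0,1)^d$. Put $V(T)=\E N(T)$. Gallagher
\cite{Ga} proved for monotone $\psi$ that $N(T)\to\infty$ almost surely (a.s.) if
and only if $V(T)\to\infty$. Hauke-Treuer and Ram\'irez \cite{HR} have recently
removed the monotonicity. Wang and Yu \cite{WY} obtained the corresponding law of
large numbers. In the form given in \cite[Theorem 4.6]{Ha} (see also the appendix
of \cite{CT}) it says that for non-increasing $\psi$
\begin{equation}\label{WY}
N(T)=V(T)+O\big(V(T)^{1/2}(\log V(T))^{2+\ve}\big)\quad\text{a.s.}
\end{equation}
The next problem is to find the true size and the law of the deviations $N-V$.

For $d=1$ this is LeVeque's problem, which is treated by continued fractions; see
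\cite{Fu1,Fu2} and the references there. Central limit theorems for simultaneous
approximations were proved in \cite{DFV} and \cite{BG1}. The multiplicative case
is harder because it involves a diagonal action of rank $d$. The strongest result
known to us is due to Bj\"orklund, Fregoli and Gorodnik \cite{BFG}. They proved by
the method of cumulants that $N(T)$ is asymptotically normal when $d=2$,
$\psi(q)=b/q$ and $(\log T)^{-6/5+\theta}\le b<1$ for some $\theta>0$. To our
knowledge no law of the iterated logarithm has been obtained for (\ref{N}) with
$d\ge2$, and no central limit theorem with $d\ge3$.

We prove a strong invariance principle for $N(T)$ in every dimension $d\ge2$. It
holds for all $\psi$ satisfying Khintchine's classical condition that $q\psi(q)$
be non-increasing, however slowly $V(T)$ diverges. It shows that the exact order
of the error in (\ref{WY}) is $(V\log\log V)^{1/2}$ and identifies the constant.
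It also gives the central limit theorem for $\psi(q)=b/q$, with $b$ bounded, under
the necessary condition $b(\log T)^d\to\infty$.

The main idea comes from Kifer's work \cite{Ki} on sums of the form
$\sum F(X(n),X(2n),\dots)$, which builds on \cite{KV} and \cite{PS}. Such summands
depend on the distant future. Kifer indexes each of them by the last moment at
which it receives new information, and cuts this new time into growing big and
small blocks. The big blocks are then close to martingale differences. Our sum has
the same feature. A solution with $q\approx2^l$ and $\|qx_i\|\approx2^{-t_i}$ is
counted at time $l$, but it is decided by the binary digits of $x$ up to the place
$l+\max_it_i$, which may be close to $2l$. We form the blocks according to this
place. Each block then contributes to many intervals of the original time, so
many martingales have to be approximated jointly. The Skorokhod embedding used in
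\cite{Ki} handles one martingale at a time. We replace it by a conditional coupling
in the manner of Berkes and Philipp \cite{BP}, with errors estimated by Lindeberg's
method.

The passage to lattices, the tessellation and the smoothing of Siegel transforms
follow \cite{BG1} and \cite{BFG}. Conditioning on fine partitions was used for
simultaneous approximations in \cite{DFV}. The restriction of greatest common
divisors in Lemma \ref{bad} is Schmidt's device \cite{Sc}. From homogeneous
dynamics we need correlations of order at most four, for which we rely on
\cite{BG2}.

\section{Preliminaries and main results}

Fix $d\ge2$, and let $\E$ denote integration over $x\in[0,1)^d$. We have
$V(T)=\sum_{q\le T}\lambda(\psi(q))$, where $\lambda(s)=1$ for $s\ge2^{-d}$ and
\[
\lambda(s)=2^ds\sum_{k=0}^{d-1}\frac{(-\log(2^ds))^k}{k!}\qquad\text{for }0<s<2^{-d}.
\]
Set
\begin{equation}\label{sigma}
\sigma^2=1+2\sum_{j\ge2}\frac{\varphi(j)}{j^{d+1}}=\frac{2\zeta(d)}{\zeta(d+1)}-1,
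\end{equation}
where $\varphi$ is Euler's function.

\begin{assumption}\label{ass}
$\psi(y)=c(y)/y$, where $c:[1,\infty)\to(0,K]$ is non-increasing, $K\ge1$ is a
constant, and $V(T)\to\infty$.
\end{assumption}

A function given only on the integers can be extended by $c(y)=c(\lfloor y\rfloor)$.

\begin{theorem}\label{main}
There are $\alpha=\alpha(d)>0$ and $C=C(d,K)$ with the following property. If
Assumption \ref{ass} holds, then on $[0,1)^d\times[0,1]$ with Lebesgue measure there
is a standard Brownian motion $B$ such that for all $T\ge1$
\begin{equation}\label{L1}
\E\max_{1\le S\le T}|N(S)-V(S)-\sigma B(V(S))|\le C(1+V(T))^{\frac12-2\alpha}.
\end{equation}
Consequently,
\begin{equation}\label{as}
N(T)-V(T)-\sigma B(V(T))=O\big(V(T)^{\frac12-\alpha}\big)\quad\text{a.s.}
\end{equation}
\end{theorem}

Here $N$ is regarded as a function of the first coordinate $x$. To deduce
(\ref{as}), apply (\ref{L1}) at the first times when $V$ reaches $2^k$ and use
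Markov's inequality and the Borel--Cantelli lemma. Combining (\ref{as}) with
Strassen's theorem \cite{St} and Fubini's theorem we obtain the following.

\begin{corollary}\label{lil}
Under Assumption \ref{ass}, for almost every $x$,
\[
\limsup_{T\to\infty}\frac{N(T)-V(T)}{\sqrt{2V(T)\log\log V(T)}}=\sigma,\qquad
\liminf_{T\to\infty}\frac{N(T)-V(T)}{\sqrt{2V(T)\log\log V(T)}}=-\sigma .
\]
Moreover, define $\Delta$ by $\Delta(V(T))=N(T)-V(T)$ for $T=0,1,\dots$ and by linear
interpolation. For almost every $x$ the functions
$s\mapsto(2v\log\log v)^{-1/2}\Delta(sv)$, $v\ge3$, are relatively compact in $C[0,1]$.
Their limit points as $v\to\infty$ are exactly the absolutely continuous $f$ with
$f(0)=0$ and $\int_0^1\dot f^2\le\sigma^2$.
\end{corollary}

For instance, for Littlewood's inequality $q\|qx_1\|\|qx_2\|\le b$ we have
$V(T)\sim2b(\log T)^2$, and so for almost every $x$
\[
\limsup_{T\to\infty}\frac{N(T)-V(T)}{\log T\,\sqrt{\log\log\log T}}
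=2\sqrt{b\Big(\frac{2\zeta(2)}{\zeta(3)}-1\Big)} .
\]
Corollary \ref{lil} also covers the borderline function
$\psi(q)=q^{-1}(\log 2q)^{-d}$ of Gallagher's theorem, for which
$V(T)\asymp\log\log T$. Since $C$ does not depend on $\psi$, the estimate (\ref{L1})
has one more immediate consequence.

\begin{corollary}\label{clt}
Under Assumption \ref{ass}, if $V(T)\ge1$, the $L^1$ Wasserstein distance between
the law of $(N(T)-V(T))/\sqrt{V(T)}$ and the normal law with mean $0$ and variance
$\sigma^2$ is at most $2CV(T)^{-2\alpha}$. In particular, the central limit theorem holds
for $\psi(q)=b/q$ with $b=b(T)\le K$ whenever $b(\log T)^d\to\infty$.
\end{corollary}

The last condition is necessary. If $b(\log T)^d$ stays bounded along a sequence,
then so does the mean of the nonnegative integer $N(T)$, which excludes a
nondegenerate normal limit. In \cite{BFG} the variance for $d=2$ is written as a
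series of volumes. That series gives (\ref{sigma}) after division by the volume of a
tile and by the factor $\zeta(3)$ from Rogers' formula. Some upper restriction on
$\psi$ is unavoidable in Theorem \ref{main}, since $N=V$ when $\psi\equiv2^{-d}$. We
do not try to optimize $\alpha$.

The proof has four steps. We cut the region containing the solutions into cells and
group most of them into big blocks. The remaining cells form the small blocks, which
are removed by an elementary variance estimate. After smoothing and truncation the
big blocks are replaced by martingale differences. Finally we compute their
conditional covariances and couple them with Gaussian vectors. Since $V$ may grow
arbitrarily slowly, all errors must be measured in powers of $V(T)$, and a loss of
$\log\log T$ is acceptable only when it is compensated by another factor.

\section{Blocks and martingale approximation}

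Let $X$ be the space of unimodular lattices in $\R^{d+1}$ and $\mu$ its invariant
probability measure. Write points of $\R^{d+1}$ as $(z,y)$ with $z\in\R^d$. For
$t\in\Z^d$ and $h\in\R^d$ put $l(t)=\sum t_i$, $|t|=\sum|t_i|$ and
\[
a_t(z,y)=(2^{t_1}z_1,\dots,2^{t_d}z_d,2^{-l(t)}y),\qquad u_h(z,y)=(z+yh,y).
\]
The lattice $\Lambda_x=u_x\Z^{d+1}$ consists of the points $(p+qx,q)$, and
\begin{equation}\label{shift}
a_t\Lambda_{x+h}=u_{h'}a_t\Lambda_x,\qquad h'_i=2^{l(t)+t_i}h_i .
\end{equation}
Let $\hat f(\Lambda)=\sum_{v\in\Lambda\setminus0}f(v)$, and let $|U|$ be the volume of
a set $U$. We use the following known results.

\begin{proposition}\label{known}
{\rm(i)} \cite{Si,Ro} For bounded Borel sets $U,U'\subset\{y>0\}$ we have
$\mu(\hat1_U)=|U|$ and
\begin{equation}\label{rogers}
\Cov_\mu(\hat1_U,\hat1_{U'})=\sum_{j,k\ge1,\ \gcd(j,k)=1}|j^{-1}U\cap k^{-1}U'|.
\end{equation}
The number $Z$ of primitive lattice vectors in $U$ satisfies $\mu(Z)=|U|/\zeta(d+1)$
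and $\mu(Z(Z-1))=\mu(Z)^2$.

{\rm(ii)} \cite[Lemmas 3.1 and 3.10]{EMM} If $f$ is bounded with bounded support, then
$\hat f\in L^p(\mu)$ for all $p<d+1$.

{\rm(iii)} \cite[Theorem 1.1]{BG2}, \cite[\S2.4]{KM} There are $\delta\in(0,1)$, a
$C^k$ norm $\|\cdot\|_*$ defined by Lie derivatives, and a constant $C_0$ such that the
following holds for $r\le4$ and $\phi,\phi_i\in\R+C_c^\infty(X)$. If all coordinates of
$t^1,\dots,t^r$ and all distances $|t^i-t^j|$, $i\ne j$, are at least $R\ge0$, then
\begin{equation}\label{equi}
\Big|\E\prod_i\phi_i(a_{t^i}\Lambda_x)-\prod_i\mu(\phi_i)\Big|\le C_02^{-\delta R}\prod_i\|\phi_i\|_* .
\end{equation}
Moreover,
\begin{equation}\label{mix}
|\Cov_\mu(\phi,\phi\circ u_h)|\le C_0(1+|h|)^{-\delta}\|\phi\|_*^2 .
\end{equation}
\end{proposition}

The norm $\|\cdot\|_*$ is submultiplicative up to a constant. Composition with $a_t$ or
$u_h$ increases it at most by a factor $2^{O(1+|t|)}$ or $(2+|h|)^{O(1)}$,
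respectively. Below, the constants in $\ll$, $\asymp$ and $O(\cdot)$ depend only on
$d$, $K$ and the exponents displayed. The number $\ve>0$ is arbitrarily small. The
number $\eta>0$ depends only on $d$ and may be decreased finitely many times. We write
$O(m^{-\infty})$ for a quantity which is $O(m^{-p})$ for every $p$.

\subsection*{Scales}
Replacing $c(y)$ by $\max(c(y),(\log_22y)^{-d-1})$ adds solutions whose total expected
number is $O(1)$. Recall that for $1\le h\le H$ and $H\ge2$
\begin{equation}\label{modulus}
\E\sup\{|B(v)-B(v')|:\ v,v'\le H,\ |v-v'|\le h\}\ll(h\log H)^{1/2}.
\end{equation}
Hence this replacement does not affect (\ref{L1}), and we may assume that
$c(y)\ge(\log_22y)^{-d-1}$. Put
\[
c_l=c(2^l),\qquad D_l=\sum_{k=1}^lk^{d-1}c_k .
\]
For large $l$ the increment $V(2^{l+1}-1)-V(2^l-1)$ is $\gg l^{d-1}c_{l+1}$ and
$\ll l^{d-1}c_l$. By monotonicity,
\begin{equation}\label{D}
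l^dc_l\ll D_l\ll l^d,\qquad D_{2l}\ll D_l,\qquad D_l\asymp1+V(2^l).
\end{equation}

Let $T_0=0$, and let $T_n$ be the least integer with $V(T_n)\ge n$, so that
$V(T_n)<n+1$. Call a sequence of random variables $R_n$ \emph{negligible} if
$\E\max_{n\le H}|R_n|\ll H^{1/2-\eta}$ for all integers $H\ge2$. Since $N$ and $V$ are
monotone, (\ref{modulus}) reduces Theorem \ref{main} to finding a Brownian motion for which
\begin{equation}\label{goal}
N(T_n)-n-\sigma B(n)\quad\text{is negligible.}
\end{equation}
Given $H$, define $L$ by $2^L\le T_H<2^{L+1}$. Then $D_L\asymp H$. For $0<\gamma<1$ and
$p>0$ we have
\begin{equation}\label{sums}
\sum_{l\le L}l^{d-1}c_lD_l^{-\gamma}\ll H^{1-\gamma},\quad
\sum_{l\le L}l^{d-1-\gamma}c_l\ll H^{1-\gamma/d},\quad
c_l(\log l)^p\ll D_l^\ve .
\end{equation}
The first bound is a comparison with an integral. The second follows from the first and
$D_l\ll l^d$. The third follows from $c_l\ll c_l^\ve\ll(D_l/l^d)^\ve$.

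We also use the Rademacher--Menshov argument. The dyadic subintervals of $[1,H]$ form
$O(\log H)$ families $\cI$ of disjoint intervals, and every initial segment is a disjoint
union of at most one interval from each family. So for $p=2,4$ and any random
variables $R_n$,
\begin{equation}\label{chain}
\E\max_{n\le H}\Big|\sum_{i\le n}R_i\Big|^p\ll(\log H)^p\max_\cI\sum_{I\in\cI}\E\Big|\sum_{i\in I}R_i\Big|^p .
\end{equation}

\subsection*{Cells and blocks}
Fix a large $l_0=l_0(d,K)$. For $t\in\Z^d$ with $t_1,\dots,t_{d-1}\ge1$ and \emph{level}
$l=l(t)\ge l_0$, let the \emph{cell} $C_t$ be the set of $(z,y)$ with
\[
2^l\le y<2^{l+1},\quad 2^{-t_i-1}<|z_i|\le2^{-t_i}\ (i<d),\quad |z_d|\le\tfrac12,\quad
\prod_i|z_i|\le\psi(y).
\]
We often refer to $t$ itself as a cell, and write $l,l'$ for the levels of $t,t'$. Almost
surely, $N(T)$ differs by $O(1)$ from the number of points of $\Lambda_x$ with $y\le T$
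which lie in the cells. On $C_t$ we have $|z_i|\le\rho_i$, where
\[
\rho_i=2^{-t_i}\ (i<d),\qquad\rho_d=\min(\tfrac12,2^{d-1}c_l2^{-t_d}).
\]
Thus the expected number of points in $C_t$ is $\ll\min(c_l,2^{t_d})$. The sum of this
bound over the cells with $t_d<-(d+2)\log_2l$ is $O(1)$, so we discard these cells.
There remain $O(l^{d-1})$ cells of level $l$.

Put $s(t)=l(t)+\max_it_i$. By (\ref{shift}), this is the place of the last digit of $x$
which significantly affects $a_t\Lambda_x$. Define the \emph{big blocks}
\[
\cB_m=\big\{t:\ \min_it_i\ge\sqrt{l(t)},\quad m^2+\sqrt m\le s(t)\le(m+1)^2-\sqrt m\big\}.
\]
If $t\in\cB_m$, then $m^2/2\le l\le(m+1)^2$. Cells in the big blocks are called
\emph{good}. The other cells make up the small blocks and are called \emph{bad}. Prescribing
the level and one coordinate leaves $O(l^{d-2})$ cells. Hence there are $O(l^{d-5/4})$ bad
cells of level $l$, and each $\cB_m$ has $O(l^{d-3/2})$ cells of level $l$. By (\ref{sums}),
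\begin{equation}\label{mass}
\sum_{t\text{ bad},\ l\le L}c_l\ll H^{1-1/(4d)},\qquad\sum_{t\in\cB_m,\ l\le L}c_l\ll H^{1-1/(2d)} .
\end{equation}

\begin{lemma}\label{bad}
Let $N'(T)$ count the points of $\Lambda_x$ with $y\le T$ in the bad cells. Then
$N'(T_n)-\E N'(T_n)$ is negligible.
\end{lemma}

\begin{proof}
For a bad cell of level $l$ put $k=l^{d+1}$. Divide the range of each $|z_i|$, $i<d$, into
$k$ equal parts. On each product of parts, replace the upper bound for $|z_d|$ by its
infimum. This turns the section of $C_t$ at the height $y=q$ into a disjoint union of
$l^{O(1)}$ boxes and loses a proportion $O(1/k)$ of its measure. Let $Y_{t,q}$ be the
indicator of the event that $p+qx$ lies in this union for some $p\in\Z^d$. Let
$Y'_{t,q}\le Y_{t,q}$ be the indicator of the same event with the further condition
$\gcd(p_i,q)\le k$ for all $i$.

The proportion of residues $p$ modulo $q$ with $\gcd(p,q)>k$ is at most
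$\sum_{e\mid q,\,e>k}1/e$. Its sum over $q<2^{l+1}$ is $O(2^l/k)$. So passing from $C_t$ to
$\Sigma_t=\sum_qY'_{t,q}$ loses $O(1/k)$ in expectation, and the total loss over all cells
is $O(1)$. By (\ref{chain}) it suffices to prove
\begin{equation}\label{badvar}
\sum_{I\in\cI}\Var\Big(\sum_{q\in I}\sum_{t\text{ bad}}Y'_{t,q}\Big)\ll H^{1-\eta}
\end{equation}
for every family $\cI$ of disjoint intervals in $[1,2^{L+1})$.

Let $J,J'\subset[-\frac12,\frac12]$ be intervals, let $g=\gcd(q,r)$, and put
$h(w)=|q^{-1}J\cap(w+r^{-1}J')|$. The function $h$ is unimodal, and
$\int h=|J||J'|/(qr)$. Grouping pairs of fractions with denominators $q$ and $r$ by their
difference $w$, we see that the set of $x_i\in[0,1)$ with $qx_i\in J+\Z$ and $rx_i\in J'+\Z$
has measure
\begin{equation}\label{overlap}
g\sum_{w\in\frac g{qr}\Z}h(w)=|J||J'|+O\big(g\min(|J|/q,|J'|/r)\big).
\end{equation}

Take two cells with $l\ge l'$. Apply (\ref{overlap}) to each coordinate of each pair of
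boxes, whose sides are $O(2^{-t_i})$ and $O(2^{-t_i'})$. Using $g\le2^{l'+1}$ we get
\[
|\Cov(Y_{t,q},Y_{t',r})|\ll l^{O(1)}\,2^{-l-l'}g\sum_{\emptyset\ne S\subset\{1,\dots,d\}}2^{e(S)},
\]
where
\[
e(S)=\sum_{i\in S}\min\big(t_i'-(l-l'),\,t_i\big)-l' .
\]
All coordinates of $t,t'$ are at least $-O(\log l)$. Hence, up to $O(\log l)$, the number
$e(S)$ is at most $-(l-l')$, and it is also at most
$\sum_i\min(t_i,t_i')-l'=-\sum_i(t_i'-t_i)_+$. Now
$|t-t'|=(l-l')+2\sum_i(t_i'-t_i)_+$ and $\sum_{q,r}g\ll l2^{l+l'}$. Therefore
\[
\sum_{q,r}|\Cov(Y_{t,q},Y_{t',r})|\ll l^{O(1)}2^{-|t-t'|/3}.
\]
The sum of this bound over all pairs with $|t-t'|>(\log l)^2$ is $O(1)$. Also
\[
\Cov(Y'_{t,q},Y'_{t',r})\le\Cov(Y_{t,q},Y_{t',r})+\E(Y_{t,q}-Y'_{t,q})\,\E Y_{t',r}
+\E Y_{t,q}\,\E(Y_{t',r}-Y'_{t',r}).
\]
By (\ref{mass}), these pairs of cells contribute at most $O(H^{1-1/(4d)})$ to (\ref{badvar}).

Each remaining pair contributes at most $\E\Sigma_t\Sigma_{t'}\le\E\Sigma_t^2+\E\Sigma_{t'}^2$,
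and each cell lies in $O((\log l)^{2d})$ such pairs. To bound $\E\Sigma_t^2$ take
$J=J'=[-\rho_i,\rho_i]$. Then $h$ is even and unimodal, so the terms with $w\ne0$ in
(\ref{overlap}) add up to at most $4\rho_i^2$. Under the condition on greatest common
divisors, the term $w=0$ is at most $2\rho_i2^{-l}\nu(q,r)$. Here $\nu(q,r)\le2^{l+1}$ counts
the fractions $p/q\in[0,1)$ with $\gcd(p,q)\le k$ which are multiples of $1/r$. Since
$\prod\rho_i\ll c_l2^{-l}$, we get
\[
\E Y'_{t,q}Y'_{t,r}\ll c_l2^{-2l}(c_l+\nu(q,r)).
\]
A fraction counted by $\nu(q,r)$ has reduced denominator $q/e$, where $e\mid q$, $e\le k$
and $q/e$ divides $r$. Hence
\[
\sum_{q,r}\nu(q,r)\le\sum_q\sum_{e\mid q,\,e\le k}\frac qe\cdot\frac{2^{l+1}e}q\ll2^{2l}\log l ,
\]
and so $\E\Sigma_t^2\ll c_l\log l$. The remaining pairs therefore contribute
$\ll\sum_{l\le L}l^{d-5/4}(\log l)^{2d+1}c_l\ll H^{1-1/(5d)}$. This proves (\ref{badvar}).
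\end{proof}

\subsection*{Smoothing and truncation}
From now on all cells are good. A \emph{piece} is a pair $\pi=(t,n)$ for which
$C_\pi=C_t\cap\{T_{n-1}<y\le T_n\}$ is nonempty. A cell has $O(l^{d-1})$ pieces. The condition
$|z_d|\le\frac12$ is redundant in a good cell, so $a_tC_\pi$ is given by
\[
\tfrac12<|z_i|\le1\ (i<d),\qquad y\prod_i|z_i|\le c(2^ly),
\]
with $y$ in a subinterval of $[1,2)$.

Put $\theta_l=l^{-10d}$. Let $f_\pi$ be the convolution of $1_{a_tC_\pi}$ with a fixed smooth
probability density rescaled to have support in the $\theta_l$-ball, and let
$f_t=\sum_nf_{t,n}$. Then $|f_\pi-1_{a_tC_\pi}|\le1_{\partial_\pi}$, where $\partial_\pi$ is the
$\theta_l$-neighborhood of the boundary of $a_tC_\pi$. Also $0\le f_t\le1_{Q_l}$, where
\[
Q_l=\{\tfrac12\le y\le3,\ \ \tfrac14\le|z_i|\le2\ (i<d),\ \ |z_d|\le2^dc_l\},\qquad|Q_l|\asymp c_l .
\]
In each orthant $a_tC_\pi$ is the intersection of a bounded box with a set which is closed under
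decreasing the absolute values of the coordinates. So its boundary is covered by $O(1)$
uniformly Lipschitz graphs, and the $2\theta_l$-neighborhood of the boundary has volume
$O(\theta_l)$. For $f$ supported in $\{y>0\}$ we have
$\E\hat f(a_t\Lambda_x)=2^{-l}\sum_q\int f(z,2^{-l}q)\,dz$. As $2^{-l}\le\theta_l$, it follows that
\begin{equation}\label{first}
\E\hat1_{\partial_\pi}(a_t\Lambda_x)\ll\theta_l,\qquad\E\hat f_\pi(a_t\Lambda_x)=|C_\pi|+O(l^{-\infty}).
\end{equation}

Put $\Psi_t=\hat1_{Q_l}\circ a_t$. We claim that for $l\le l'$
\begin{equation}\label{pair}
0\le\Cov_\mu(\Psi_t,\Psi_{t'})\ll c_l2^{-|t-t'|/2d},\qquad\mu(\Psi_t^{12/5})\ll c_l .
\end{equation}
In (\ref{rogers}) the term $(j,k)$ is $O(c_l\max(j,k)^{-d-1})$. It vanishes unless $|l-l'|$
and all $|t_i-t_i'|$, $i<d$, are at most $\log_2\max(j,k)+O(1)$. This gives the first bound.
For the second, write $\hat1_{Q_l}=\sum_kZ_k$, where $Z_k$ counts primitive vectors in
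$k^{-1}Q_l$. All these sets lie in one ball, so $\mu(Z_k^{14/5})\ll1$ by Proposition
\ref{known}(ii). By the Cauchy--Schwarz inequality,
\[
\mu(Z_k^{12/5})\le\mu(Z_k)+\big(2\mu(Z_k(Z_k-1))\big)^{1/2}\mu(Z_k^{14/5})^{1/2}\ll c_lk^{-d-1}.
\]
Minkowski's inequality finishes the proof, because $5(d+1)/12>1$.

Fix a smooth $\chi$ on $[0,\infty)$ with $1_{[0,1]}\le\chi\le1_{[0,2]}$. Fix also
$0\le\beta\in C_c^\infty(\R^{d+1})$ which equals $1$ on a ball centered at $0$ containing
every $Q_l$. Set
\[
M_l=D_l^{2/5},\qquad\phi_\pi=\hat f_\pi\,\chi(\hat f_t/M_l)\,\chi(\theta_l\hat\beta),\qquad\phi_t=\sum_n\phi_{t,n}.
\]
Then $0\le\phi_t\le\min(2M_l,\hat1_{Q_l})$. The last cutoff has compact support by Mahler's
criterion. On this support the number of lattice points in any fixed ball is
$O(\theta_l^{-1})$, by the pigeonhole principle. Hence $\phi_\pi\in C_c^\infty(X)$ and
$\|\phi_\pi\|_*\ll l^{O(1)}$.

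We have $0\le\hat f_t-\phi_t\le\hat f_t1_{\{\hat f_t>M_l\}}+\hat\beta1_{\{\hat\beta>1/\theta_l\}}$.
Using (\ref{pair}), $\hat\beta\in L^{5/2}(\mu)$ and $c_lM_l^{-7/5}\gg l^{-3d}$, we obtain
\begin{equation}\label{trunc}
\mu(\hat f_t-\phi_t)\ll c_lM_l^{-7/5},\qquad
\mu\Big(\Big(\sum_n|\hat1_{a_tC_{t,n}}-\phi_{t,n}|\Big)^2\Big)\ll c_lM_l^{-2/5}.
\end{equation}
For the second bound we also used $\mu(\hat1_{\partial_\pi}^2)\ll\theta_l$, which follows from
(\ref{rogers}).

By (\ref{first}) and (\ref{equi}),
$\E(\hat f_t-\phi_t)(a_t\Lambda_x)=\mu(\hat f_t-\phi_t)+O(l^{-\infty})$. So (\ref{first}),
(\ref{trunc}) and (\ref{sums}) give
\[
\sum_{\pi:\,l\le L}\E\big|\hat1_{C_\pi}(\Lambda_x)-\phi_\pi(a_t\Lambda_x)\big|
\ll1+\sum_{l\le L}l^{d-1}c_lD_l^{-14/25}\ll H^{11/25}.
\]
Put $Y_\pi=\phi_\pi(a_t\Lambda_x)-\mu(\phi_\pi)$, so that $\E Y_\pi=O(l^{-\infty})$. Together with
Lemma \ref{bad}, the last estimate shows that
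\begin{equation}\label{red}
N(T_n)-n-\sum_{(t,i):\,i\le n}Y_{t,i}\quad\text{is negligible.}
\end{equation}

\subsection*{The martingale}
Let $\cF_m$ be generated by the dyadic cubes of side $2^{-m^2}$. Call $t,t'\in\cB_m$
\emph{near} if $|t-t'|\le(\log m)^8$. For pieces $\pi,\pi'$ of near cells put
\[
\Gamma(\pi,\pi')=\Cov_\mu(\phi_\pi\circ a_t,\phi_{\pi'}\circ a_{t'}),
\]
and put $\Gamma(\pi,\pi')=0$ otherwise.

\begin{lemma}\label{cond}
If $\pi,\pi'$ are pieces of cells in $\cB_m$, then each of
\[
\|Y_\pi-\E(Y_\pi|\cF_{m+1})\|_\infty,\qquad\|\E(Y_\pi|\cF_m)\|_2,\qquad
\|\E(Y_\pi Y_{\pi'}|\cF_m)-\Gamma(\pi,\pi')\|_2
\]
is $O(m^{-\infty})$.
\end{lemma}

\begin{proof}
By (\ref{shift}), the oscillation of $Y_\pi$ on an atom of $\cF_{m+1}$ is
$\ll m^{O(1)}2^{-\sqrt m}$. This gives the first bound.

For the other two, let $R$ be $\log m$ or $(\log m)^8$, and consider
$F(x)=\Phi(a_t\Lambda_x)\Phi'(a_{t'}\Lambda_x)$ with $\Phi,\Phi'\in\R+C_c^\infty(X)$. Suppose that
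$s(t)\ge s(t')$, that $\mu(\Phi)=0$, and that $\|\Phi\|_*,\|\Phi'\|_*\le2^{O(R)}$. Suppose also that
either $\Phi'=1$ or $|t-t'|\ge R(\log m)^2$. We claim that $\|\E(F|\cF_m)\|_2=O(m^{-\infty})$.

Choose $i$ with $t_i$ maximal, and let $e_i$ be the corresponding unit vector. Put
\[
R_1=R\log m,\qquad\rho=2^{R_1-s(t)},\qquad\bar F(x)=\frac1\rho\int_0^\rho F(x+he_i)\,dh .
\]
The averages of $F$ and $\bar F$ over an atom of $\cF_m$ differ by at most
$2\rho2^{m^2}\|F\|_\infty\le2^{O(R_1)-\sqrt m}$. So it is enough to estimate
\[
\|\bar F\|_2^2\le\frac1\rho\int_{-\rho}^\rho|\E F(x)F(x+he_i)|\,dh .
\]
By (\ref{shift}),
\[
F(x)F(x+he_i)=(\Phi\cdot\Phi\circ u_{we_i})(a_t\Lambda_x)\ (\Phi'\cdot\Phi'\circ u_{w'e_i})(a_{t'}\Lambda_x),
\]
where $w=2^{s(t)}h$ and $|w'|\le|w|\le2^{R_1}$. Both functions on the right have norm
$2^{O(R_1)}$, and all coordinates of $t,t'$ are $\gg m$. By (\ref{equi}) with $r\le2$ and
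(\ref{mix}),
\[
|\E F(x)F(x+he_i)|\le2^{O(R)}(1+|w|)^{-\delta}+2^{O(R_1)-\delta R_1\log m}.
\]
Averaging over $h$ gives $\|\bar F\|_2^2\le2^{O(R)-\delta R_1}+O(m^{-\infty})=O(m^{-\infty})$, as
claimed.

Write $\bar\phi=\phi-\mu(\phi)$. The claim with $R=\log m$ and $\Phi=\bar\phi_\pi$ covers $Y_\pi$.
After interchanging $\pi$ and $\pi'$ if necessary, it also covers $Y_\pi Y_{\pi'}$ when the
cells are not near. For near cells take $R=(\log m)^8$, $\Phi'=1$ and
$\Phi=\bar\phi_\pi\cdot(\bar\phi_{\pi'}\circ a_{t'-t})-\Gamma(\pi,\pi')$.
\end{proof}

For an interval $I$ of integers define
\[
\xi_m(I)=\sum_{\pi=(t,n):\ t\in\cB_m,\ n\in I}\big(\E(Y_\pi|\cF_{m+1})-\E(Y_\pi|\cF_m)\big),
\qquad S_n=\sum_m\xi_m([1,n]).
\]
For fixed $I$ the $\xi_m(I)$ are martingale differences in $m$. The block $\cB_m$ has
$m^{O(1)}$ pieces, and $|Y_\pi|\le m^{O(1)}$ for each of them. So by Lemma \ref{cond} every
summand in $\xi_m(I)$ differs from $Y_\pi$ by $O(m^{-\infty})$ in $L^4$. By (\ref{red}),
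\begin{equation}\label{mart}
N(T_n)-n-S_n\quad\text{is negligible.}
\end{equation}
Let $\Gamma_m(I,I')$ be the sum of $\Gamma((t,n),(t',n'))$ over $t,t'\in\cB_m$, $n\in I$ and
$n'\in I'$. For every family $\cI$ of disjoint intervals, Lemma \ref{cond} also gives
\begin{equation}\label{condcov}
\sum_m\sum_{I,I'\in\cI}\|\E(\xi_m(I)\xi_m(I')|\cF_m)-\Gamma_m(I,I')\|_2\ll1 .
\end{equation}

\section{Completing the proof via Gaussian coupling}

We need fourth moments and covariances of the martingale differences. For $l\le l'$ put
\[
P(t,t')=c_l^2+c_l2^{-|t-t'|/2d}.
\]
By (\ref{pair}), $\mu(\Psi_t\Psi_{t'})+\mu(\Psi_t)\mu(\Psi_{t'})\ll P(t,t')$. The last bound in
(\ref{sums}) gives, for $l\le L$,
\begin{equation}\label{near}
\sum_{t'\text{ near }t,\ l'\ge l}(1+|t-t'|)^{2d}P(t,t')\ll c_l\big(1+c_l(\log l)^{O(1)}\big)\ll c_lH^\ve .
\end{equation}

\begin{lemma}\label{four}
For every family $\cI$ of disjoint intervals in $[1,H]$,
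\[
\sum_{I\in\cI}\sum_m\E\xi_m(I)^4\ll H^{2-\eta},\qquad
\sum_{I\in\cI}\E\Big(\sum_m\xi_m(I)\Big)^4\ll H^{2-\eta}+H^{1+\ve}\max_{I\in\cI}|I| .
\]
\end{lemma}

\begin{proof}
Define $\kappa_m(I)$ as $\Gamma_m(I,I)$, but with $|\Gamma|$ in place of $\Gamma$. The pieces of a
given pair of near cells contribute $O(P(t,t'))$ in total. By (\ref{near}) and (\ref{mass}),
\begin{equation}\label{kappa}
\sum_{I,m}\kappa_m(I)\ll H^{1+\ve},\quad\kappa_m(I)\ll H^{1-1/(2d)+\ve},\quad
\sum_m\kappa_m(I)\ll H^\ve(|I|+H^{1-1/d}).
\end{equation}
For the last bound, let $l_1\le l\le l_2$ be the levels of the pieces with $n\in I$. The levels
strictly between $l_1$ and $l_2$ contribute $O(|I|)$ to $V$, whence
$\sum_{l=l_1+2}^{l_2}l^{d-1}c_l\ll|I|$. Each of the first two levels has
$l^{d-1}c_l\ll D_l/l\ll H^{1-1/d}$.

Consider four pieces of cells in $\cB_m$. One of the seven intervals
$((\log m)^p,(\log m)^{p+1}]$, $2\le p\le8$, contains none of the six distances between the cells.
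So the cells split into clusters of diameter at most $(\log m)^p$ whose mutual distances exceed
$(\log m)^{p+1}$. The product of the $Y_\pi$ over one cluster has the form $\Phi(a_t\Lambda_x)$ with
$\|\Phi\|_*\le2^{O((\log m)^p)}$. By (\ref{equi}), $\E Y_{\pi_1}Y_{\pi_2}Y_{\pi_3}Y_{\pi_4}$ equals the
product of the $\mu(\Phi)$ over the clusters, up to $O(m^{-\infty})$. A cluster with one member
gives zero. Therefore
\[
\sum_{I,m}\E\xi_m(I)^4\ll1+\sum_{I,m}\kappa_m(I)^2+
\sum\mu\Big(\prod_{i=1}^4\big(\phi_{t^i}\circ a_{t^i}+\mu(\phi_{t^i})\big)\Big),
\]
where the last sum is over quadruples of pairwise near cells of level at most $L$.

In each quadruple keep the factor of a cell $t$ of lowest level and the factor of the remaining
cell $t'$ farthest from $t$. Bound each of the other two factors by $4M_L\ll H^{2/5}$. Given $t$ and
$t'$, the other two cells can be chosen in $O((1+|t-t'|)^{2d})$ ways. By (\ref{near}) the last sum
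is $O(H^{9/5+\ve})$. With (\ref{kappa}) this proves the first assertion.

For the second, Rosenthal's inequality \cite[Theorem 2.12]{HH} gives
\[
\E\Big(\sum_m\xi_m(I)\Big)^4\ll\Big\|\sum_m\E(\xi_m(I)^2|\cF_m)\Big\|_2^2+\sum_m\E\xi_m(I)^4 .
\]
Sum over $I$ and use (\ref{condcov}), (\ref{kappa}) and the first assertion.
\end{proof}

Let $C_m(I)$ be the union of the sets $C_{t,n}$ with $t\in\cB_m$ and $n\in I$, and put
$v_m(I)=|C_m(I)|$. By (\ref{first}) and (\ref{mass}),
\begin{equation}\label{vol}
\sum_mv_m([1,H])=H+O(H^{1-\eta}),\qquad v_m([1,H])\ll H^{1-\eta}.
\end{equation}

\begin{lemma}\label{cov}
If $\cI$ is a partition of $[1,H]$ into $J$ intervals, then
\[
\sum_m\sum_{I,I'\in\cI}\E\big|\E(\xi_m(I)\xi_m(I')|\cF_m)-1_{\{I=I'\}}\sigma^2v_m(I)\big|\ll JH^{1-\eta}.
\]
\end{lemma}

\begin{proof}
By (\ref{condcov}) we may replace the conditional expectations by $\Gamma_m(I,I')$. Next replace
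$\phi_\pi\circ a_t$ by $\hat1_{C_\pi}$ in the definition of $\Gamma$. For near cells with $l\le l'$,
the total error over their pieces is $O(c_lM_l^{-1/5})$ by (\ref{trunc}) and the Cauchy--Schwarz
inequality. It is also $O(P(t,t'))$. Taking the geometric mean and summing over $t'$ gives
\[
\ll c_lM_l^{-1/10}\big(1+c_l^{1/2}(\log l)^{O(1)}\big)\ll c_lD_l^{-1/25+\ve}.
\]
By (\ref{sums}) the sum over $t$ is $O(H^{1-\eta})$. By (\ref{rogers}) and (\ref{pair}), adding the
pairs of cells in $\cB_m$ which are not near costs $O(1)$ in total. So we may replace
$\Gamma_m(I,I')$ by $\Cov_\mu(\hat1_{C_m(I)},\hat1_{C_m(I')})$.

Apply (\ref{rogers}) to this covariance. The term $j=k=1$ equals $1_{\{I=I'\}}v_m(I)$. For $k<j$ the
term $(j,k)$ equals
\[
j^{-d-1}\,|\{v\in C_m(I):\ (k/j)v\in C_m(I')\}|,
\]
and the terms with $k>j$ are symmetric. In view of (\ref{sigma}), it remains to show that
\begin{equation}\label{escape}
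\sum_{k<j}j^{-d-1}\sum_{m,I}|\{v\in C_m(I):\ (k/j)v\notin C_m(I)\}|\ll JH^{1-\eta}.
\end{equation}
Points $v$ in cells of level $l<j$ contribute $\ll\sum_{l\le L}l^{d-2}c_l\ll H^{1-\eta}$, and cells
of level $l\le2l_0$ contribute $O(1)$. Let now $v\in C_t$ with $l\ge j$ and $l>2l_0$. Since $\psi$ is
non-increasing, $(k/j)v$ again satisfies $\prod|z_i|\le\psi(y)$. It thus lies in a cell at distance
$O(\log l)$ from $t$, and it can leave $C_m(I)$ in only two ways.

First, its cell may lie outside $\cB_m$. Then $\min_i t_i\le\sqrt l+O(\log l)$, or $s(t)$ is within
$\sqrt m+O(\log l)$ of $m^2$ or $(m+1)^2$. There are $O(l^{d-5/4})$ such cells of level $l$, and their
total volume is $O(H^{1-\eta})$.

Second, the last coordinates of $v$ and $(k/j)v$ may be separated by $T_n$, where $n$ is the right
endpoint of a member of $\cI$. For each of these $J$ values of $n$, the level $l$ is then within
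$O(\log l)$ of $\log_2T_n$. The cells of these levels have total volume
$\ll\max_{l\le L}D_l(\log l)/l\ll H^{1-\eta}$. This proves (\ref{escape}).
\end{proof}

Fix $\eta$ for which (\ref{vol}) and Lemmas \ref{four} and \ref{cov} hold, and put
\[
A=\lceil18/\eta\rceil,\qquad I_j=((j-1)^A,j^A].
\]
We now approximate the sums $\sum_m\xi_m(I_j)$, $j\ge1$, by independent normal variables.

Let $\cM_0=\{m:D_{m^2}<2\}$ and $\cM_k=\{m:2^k\le D_{m^2}<2^{k+1}\}$ for $k\ge1$. These are
consecutive finite intervals, and we ignore the empty ones. By (\ref{D}), if $(t,n)$ is a piece with
$t\in\cB_m$ and $m\in\cM_k$, then $n\ll2^k$. Conversely, pieces with $n\le H$ occur only for
$2^k\ll H$.

Fix $k$, and choose $J\ge2$ such that $H=J^A\asymp2^k$ exceeds all the values of $n$ occurring in
$\cM_k$. For $m\in\cM_k$ let $\xi_m=(\xi_m(I_j))_{j\le J}\in\R^J$. Let $\zeta_m$ be independent centered
Gaussian vectors, independent of $x$, with covariance matrices
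$\operatorname{diag}(\sigma^2v_m(I_j))_{j\le J}$. In the next two paragraphs $|\cdot|$ is the Euclidean
norm and sums over $m$ run over $\cM_k$. Lemmas \ref{cov} and \ref{four} give
$\sum\E|\xi_m|^2\ll JH$ and $\sum\E|\xi_m|^4\ll JH^{2-\eta}$. By the Cauchy--Schwarz inequality and
(\ref{vol}),
\begin{equation}\label{third}
\sum_m\big(\E|\xi_m|^3+\E|\zeta_m|^3\big)\ll JH^{3/2-\eta/2}.
\end{equation}

Let $f$ be a $1$-Lipschitz function on $\R^J$, and let $f_\tau$ be its convolution with the centered
Gaussian density of covariance $\tau^2\operatorname{Id}$. Then $|f-f_\tau|\le\tau\sqrt J$. As multilinear
forms, the second and third derivatives of $f_\tau$ have norms $O(\tau^{-1})$ and $O(\tau^{-2})$, with
absolute constants. Condition on an atom $Q$ of $\cF_{m_0}$, where $m_0=\min\cM_k$. Replace $\xi_m$ by
$\zeta_m$ one at a time, expanding $f_\tau$ at the point $\sum_{i<m}\xi_i+\sum_{i>m}\zeta_i$. This point
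is determined by $\cF_m$ and the later Gaussian vectors, so the first order terms have mean zero. By the
Kantorovich--Rubinstein duality, the Wasserstein distance between the conditional law of
$\Xi_k=\sum_m\xi_m$ and the law of $\sum_m\zeta_m$ is
\[
\ll\tau\sqrt J+\tau^{-1}\sum_m\E\big(e_m\,\big|\,Q\big)
+\tau^{-2}\sum_m\E\big(|\xi_m|^3+|\zeta_m|^3\,\big|\,Q\big).
\]
Here $e_m$ is the sum of the absolute values of the entries of $\Cov(\xi_m|\cF_m)-\Cov(\zeta_m)$. Take
$\tau=H^{1/2-\eta/6}$ and average over $Q$. By Lemma \ref{cov} and (\ref{third}), the average distance is
$O(JH^{1/2-\eta/6})$.

The extra coordinate in $[0,1]$ provides independent uniform variables $U_k$. On each of the finitely
many atoms $Q$, use $U_k$ to realize an optimal coupling. This gives a vector $G_k=(G_{k,j})_{j\le J}$,
a function of $Q$, $\Xi_k$ and $U_k$, whose conditional law on every $Q$ is that of $\sum_m\zeta_m$.
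Since $J^{3/2}\le H^{\eta/12}$,
\begin{equation}\label{couple}
\E\sum_j|\Xi_{k,j}-G_{k,j}|\ll J^{3/2}H^{1/2-\eta/6}\ll2^{k(1/2-\eta/12)}.
\end{equation}
The earlier vectors $G_{k'}$ are measurable with respect to $\cF_{m_0}$ and the earlier $U_{k'}$. Hence
$G_k$ is independent of them, and all the $G_{k,j}$ are independent. Set $G_{k,j}=0$ for $j>J$. The
finite sums $\sum_kG_{k,j}$ are then independent centered normal variables with variances
$\sigma^2\sum_mv_m(I_j)$, where $m$ is now unrestricted. Put $w_j=\sum_mv_m([1,j^A])$. Interpolating by
independent Brownian bridges, we obtain a standard Brownian motion $B$ with
\[
\sigma B(w_j)=\sum_{i\le j}\sum_kG_{k,i}\qquad\text{for all }j.
\]

Finally, let $J\ge2$ be arbitrary and $H=J^A$. Summing (\ref{couple}) over $2^k\ll H$ gives
\[
\E\max_{j\le J}|S_{j^A}-\sigma B(w_j)|\ll H^{1/2-\eta/12}.
\]
The intervals $I_j$, $j\le J$, have length $O(H^{1-1/A})$. Apply (\ref{chain}) inside each of them and
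sum over $j$, using Lemma \ref{four} for the dyadic subintervals of each length. This yields
\[
\E\max_{j\le J}\max_{n\in I_j}|S_n-S_{(j-1)^A}|^4\ll H^{2-1/A+\ve}.
\]
By (\ref{vol}), $|n-w_j|\ll H^{1-1/A}$ for $n\in I_j$ and $j\le J$. So (\ref{modulus}) gives
\[
\E\max_{j\le J}\max_{n\in I_j}|B(n)-B(w_j)|\ll H^{1/2-1/(2A)+\ve}.
\]
The last three estimates show that $\E\max_{n\le H}|S_n-\sigma B(n)|\ll H^{1/2-1/(5A)}$ for $H=J^A$, and
hence for every $H\ge2$. Together with (\ref{mart}) this gives (\ref{goal}). All exponents depended only
on $d$, and all constants only on $d$ and $K$. Theorem \ref{main} is proved. \qed

\end{document}
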